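\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\A{\mathcal A}
\def\B{\mathcal B}
\def\D{\mathcal D}
\def\nf{\mathrm{nf}}
\def\bl{{\sqcup}}

\begin{document}
\title{A Complete One-Way Function with Three Rewriting Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2008, Kojevnikov and Nikolenko proposed a complete weak one-way function whose input
contains an arbitrary semi-Thue system. We construct one fixed convergent system with
three rules and one fixed string $w$ such that the function sending a binary string $x$
to the normal form of $wx$ is \emph{strongly} one-way if and only if one-way functions exist.
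Two rules suffice if rewriting is leftmost and the input bits are written in a fixed code.
On uncoded inputs, one rule never gives even a weak one-way function.
We also observe that the function of Kojevnikov and Nikolenko, as printed, is easy to invert.
\end{abstract}

\section{Introduction}

A complete problem is useful to the extent that it is simple. For NP, one can descend from
arbitrary Turing machines to clauses with three literals, and at two literals the problem
becomes easy. This paper asks a question of the same kind about one-way functions.

A function is a \emph{complete} one-way function if it is one-way provided that any function is.
The first example, due to Levin \cite{Lev87}, runs a universal machine. Later Levin gave a
combinatorial example based on tilings and asked for others \cite{Lev03}. Kojevnikov and
Nikolenko \cite{KN08} proposed two, based on semi-Thue systems and on the Post Correspondence
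Problem, and Nikolenko and Tugaryov \cite{NT13} added one based on free
$\mathbb Z\times\mathbb Z$-modules. In a different direction, Liu and Pass \cite{LP20}
characterized one-way functions by the average-case hardness of time-bounded Kolmogorov
complexity, a problem that is again defined through a universal machine.

In \cite{Lev03} and \cite{KN08}, the tiles or rules are part of the input, their number is
unbounded, and hardness comes from the rare inputs that contain the right ones. This gives only
weak one-wayness. Moreover, the two functions of \cite{KN08} are idempotent as printed, so they
are not one-way at all (Proposition~\ref{idem}). If one does not care about the size of the
system, both defects are easy to remove: fix a machine for a complete strong one-way function
and spend a few rules on each of its instructions. The question is how few rules are really needed.

We show that three are enough. There are strings $v$ and $w$ such that the system
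\begin{equation}\label{rules}
azz\to\varepsilon,\qquad azt\to(az)^7,\qquad at\to v
\end{equation}
turns $wx$, for a uniformly random $x\in\{a,t\}^n$, into the value of a complete strong one-way
function (Theorem~\ref{three}). The rules may be applied in any order, and every derivation stops
after $O(n^2)$ steps at the same string. Hence neither a clock nor Levin's test for determinism
is needed. If we rewrite from the left and replace the two input letters by two fixed code words,
the middle rule can be dropped (Theorem~\ref{two}). In the other direction, one rule is never
enough on uncoded inputs (Theorem~\ref{one}). The least number of rules for such inputs is
therefore two or three; we do not determine which.

The closest work on small systems is that of Matiyasevich and S\'enizergues \cite{MS05}, who
proved that accessibility is undecidable for three rules; for fewer rules this is open
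\cite{Kfo26}. The idea of packing a whole program into one long rule comes from that line of
work, and it also underlies Neary's binary tag systems \cite{Nea15}. Those constructions start
from specially encoded strings, while we have to process a random one, and our simulation is
different. It uses two more known devices: the simulation of a Turing machine on a trellis
(cf.\ \cite{CGS84}) and von Neumann's way of unbiasing a coin \cite{vN51}.

\section{Semi-Thue systems and one-way functions}

Let $f$ be computable in polynomial time. An algorithm \emph{inverts} $f$ on a string $x$ of
length $n$ if, given $1^n$ and $f(x)$, it finds some $x'$ with $f(x')=f(x)$. The function is
\emph{strongly one-way} if every probabilistic polynomial-time algorithm inverts it on a uniform
$x$ with negligible probability. It is \emph{weakly one-way} if, for some $c$, every such
algorithm fails with probability greater than $n^{-c}$ for all large $n$. We use one external
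result, which combines \cite{Lev87} with Yao's amplification; see \cite[Section 2.4.1]{Gol01}.

\begin{proposition}\label{levin}
There is an explicit polynomial-time computable function $g$ on binary strings that is strongly
one-way if one-way functions exist.
\end{proposition}

A \emph{semi-Thue system} is a finite set of rules $u\to v$. A derivation step replaces an
occurrence of a left-hand side by the corresponding right-hand side, and a string that admits no
step is \emph{irreducible}. A system is \emph{convergent} if it has no infinite derivations and
every string derives just one irreducible string; see \cite{BO93}.

In our systems no left-hand side occurs inside another, so the leftmost derivation from a string
$y$ is well defined. If it is finite, we denote its result by $\nf(y)$. This derivation can be
viewed as appending letters, one at a time, to an irreducible string. Whenever a left-hand side
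appears at the end, it is removed, and the letters of the right-hand side are appended in the
same manner.

Call a system \emph{non-overlapping} if two different occurrences of left-hand sides never share
a position. The next lemma goes back to Newman \cite{New42}.

\begin{lemma}\label{newman}
Suppose that in a non-overlapping system some derivation leads from $y$ to an irreducible $y'$ in
$N$ steps. Then every maximal derivation from $y$ has $N$ steps and ends at $y'$.
\end{lemma}
\begin{proof}
We use induction on $N$. Let the given derivation begin with $y\Rightarrow y_1$, and let
$y\Rightarrow y_2$ be a different step. The two steps commute, so $y_1$ and $y_2$ lead in one step
to a common string. By the hypothesis for $y_1$, this string reaches $y'$ in $N-2$ steps.
Thus $y_2$ reaches $y'$ in $N-1$ steps, and the hypothesis applies to $y_2$.
\end{proof}

The functions STAF and PTF of \cite{KN08} have the following form. On input $(\Gamma,x)$, they
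output $(\Gamma,y)$ if a short deterministic derivation in the system $\Gamma$ leads from $x$ to
a string $y$ of the same length to which no rule applies. Every other input is returned unchanged.

\begin{proposition}\label{idem}
As defined in \cite{KN08}, STAF and PTF are not weakly one-way.
\end{proposition}
\begin{proof}
If no rule of $\Gamma$ applies to $y$, then $(\Gamma,y)$ is mapped to itself under either clause
of the definition. Hence every value of the function is its own preimage.
\end{proof}

The trouble is that an irreducible string is a legal input. In our definition the input is
binary, but the system may use further letters.

\begin{definition}\label{nff}
Fix a semi-Thue system, two \emph{input letters} of its alphabet, a \emph{start string} $w$,
and a polynomial $p$. The \emph{normal form function} $f$ is defined on strings $x$ of input
letters as follows:
\begin{itemize}
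\item if the leftmost derivation from $wx$ has at most $p(|x|)$ steps, then $f(x)=\nf(wx)$;
\item otherwise, $f(x)=x$.
\end{itemize}
\end{definition}

The second clause matters only for the lower bound in Section~\ref{sec-one}.

\section{A semi-Thue system with three rules}\label{sec-system}

Consider the system \eqref{rules}. It is non-overlapping, because $a$ occurs in each left-hand
side only as the first letter and no left-hand side is a prefix of another. Write $o$ for $az$.
An irreducible string consists of a string in $\{z,t\}^*$, its \emph{debris}, followed by a string
in $\{a,o\}^*$, its \emph{stack}.

Define the \emph{height} of a string additively by
$$h(a)=2,\qquad h(z)=-1,\qquad h(t)=6.$$
Thus $h(o)=1$. We shall have $h(v)=8$, so all three rules preserve height. For each factor $a$
in the decomposition of the stack into $a$'s and $o$'s, take the height of the prefix of the whole
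string that ends with this $a$. We call these numbers the \emph{marks} of the string.
Appending to an irreducible string of height $m$ has the following effect.
\begin{itemize}
\item Appending $a$ creates the mark $m+2$, and appending $o$ creates no mark.
\item Appending $z$ deletes the mark $m$, if it is present, and keeps the other marks.
\item If $m$ is not a mark, appending $t$ does not change the marks. We call this a \emph{miss}.
\item If $m$ is a mark, appending $t$ deletes it, and then $v$ is appended at height $m-2$.
We say that there is a \emph{call} at $m$.
\end{itemize}

The string $v$ is built from a \emph{table}, which consists of
\begin{enumerate}
\item a finite nonempty set $\D$ of even integers, all at least $6$;
\item for each $d\in\D$, a set $W_d\subseteq[0,d-6]$ of even integers, any two of which differ
by at least $4$;
\item an even integer $D\ge\max\D$ and a set $P\subseteq[2,D-2]$ of even integers.
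\end{enumerate}
Put
\begin{align*}
S_d&=\{0,1,\dots,d-1\}\setminus\{\omega+2,\ \omega+3:\omega\in W_d\},\\
\Pi(m)&=\{m-D-1\}\cup(m-D+P)\cup\{m+1,\ m+3,\ m+6\}.
\end{align*}
The set $S_d$ contains $0$, $d-1$, and $\omega+1$ for every $\omega\in W_d$. The successor of an
element $u<d-1$ in $S_d$ is $u+3$ if $u-1\in W_d$, and $u+1$ otherwise.

We set $v=v_0\pi$. Here $v_0\in\{z,t\}^*$ is the string which, when started at height $m-2$,
appends its letters $t$ at the heights
$$m-d+u\qquad(d\in\D\text{ increasing; for each $d$, }u\in S_d\text{ increasing})$$
and ends at height $m-D-3$. It exists because $t$ raises the height by $6$, while each height on
the list exceeds the previous one by at most $3$. It begins with $z$, and we write $v_0=zv_1$.
\emph{Block} $d$ is the part of $v_0$ that starts with the first $t$ belonging to $d$ and
extends to the next block or to the end of $v_0$. Finally, $\pi\in\{a,o\}^*$ is the string which,
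when started at height $m-D-3$, creates the marks $\Pi(m)$ and ends at height $m+6$.
Neither $v_0$ nor $\pi$ depends on $m$, and $h(v)=8$.

A call walks down the marks and replaces each gap $d$ that it crosses by the pattern $W_d$.

\begin{lemma}\label{call}
Let $y$ be irreducible, with set of marks $Q$ and height $m\in Q$. Define a \emph{chain}
$m_0,\dots,m_\ell$ by $m_0=m$ and $m_{i+1}=m_i-d_i$, where $d_i$ is the least $d\in\D$ with
$m_i-d\in Q$; the chain ends when there is no such $d$. Then the following hold.
\begin{enumerate}
\item The string $\nf(yt)$ is reached in $O(\ell+1)$ steps, and its set of marks is
$$\{q\in Q:q\le m_\ell-D-3\}\ \cup\ \bigcup_{i<\ell}(m_{i+1}-D+W_{d_i})\ \cup\ \Pi(m).$$
\item In each block appended on the way, either every $t$ is a call or every $t$ is a miss.
\item Suppose that $\ell\ge1$, $0\in W_{d_{\ell-1}}$, $m_\ell=\min Q$, and the stack of $y$
begins with the factors $o,a$. Then the debris of $\nf(yt)$ is that of $y$ followed by $v_1$, and
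the stack again begins with the factors $o,a$.
\end{enumerate}
\end{lemma}
\begin{proof}
When block $d$ begins, the height is $m-d$ and there is no mark above it. So if the first $t$ of
a block misses, the whole block does. If $\ell=0$, all blocks miss, $v_0$ deletes exactly the marks
above $m-D-3$, and $\pi$ adds $\Pi(m)$. This proves (1) and (2) for $\ell=0$.

Let $\ell\ge1$. The blocks before $d_0$ miss, and the first $t$ of block $d_0$ is a call at $m_1$
with chain $m_1,\dots,m_\ell$. By induction it leaves the marks $Q'\cup\Pi(m_1)$, where
$$Q'=\{q\in Q:q\le m_\ell-D-3\}\cup\bigcup_{1\le i<\ell}(m_{i+1}-D+W_{d_i}).$$
We claim that after the letter $t$ at height $p=m_1+u$, $u\in S_{d_0}$, the marks are
\begin{equation}\label{inv}
Q'\ \cup\ \{m_1-D+\omega:\omega\in W_{d_0},\ \omega+1<u\}\ \cup\ \Pi(p).
\end{equation}
This holds for $u=0$. Note that all elements of the first two sets in \eqref{inv} are at most
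$p-D-3$. The next $t$ of the block comes at height $p+c$ with $c\in\{1,3\}$. This height belongs to
$\Pi(p)$, so there is a call. The lower marks within distance $D$ of $p+c$ are elements of $p-D+P$,
at odd distance, and possibly $p+1$, at distance $2$. None of these distances is in $\D$, so the
case $\ell=0$ applies: the call keeps the marks up to $p+c-D-3$ and adds $\Pi(p+c)$. If $c=1$,
nothing of $\Pi(p)$ is kept. If $c=3$, that is, if $u-1\in W_{d_0}$, exactly one element is kept,
namely $p-D-1=m_1-D+(u-1)$. The claim follows.

At the last $t$ of the block, $p=m-1$. The marks are now $Q'\cup(m_1-D+W_{d_0})$, all at most
$m-D-4$, together with $\Pi(m-1)$. The elements of $\Pi(m-1)$ in $[m-D,m-6]$ are at odd distance
from $m$, so all later blocks miss. The descent to $m-D-3$ deletes exactly $\Pi(m-1)$, and $\pi$ adds
$\Pi(m)$. Apart from the call at $m_1$, we have made $O(1)$ steps. This proves (1) and (2).

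For (3), note that the debris grows only while the stack is empty. This does not happen before
the call at $m_\ell$. That call removes the first mark, the first $z$ of $v$ cancels the remaining
$o$, and $v_1$ joins the debris, whose height becomes $m_\ell-D-3$. From then on, the height is always
at least $m_\ell-D-2$, so the stack stays nonempty. By (1), the least mark in the end is
$m_\ell-D$. It lies $3$ above the debris, so the stack begins with $o,a$.
\end{proof}

\begin{corollary}\label{conv}
For every table, the system \eqref{rules} is convergent, and every derivation from a string of
length $n$ has $O(n^2)$ steps.
\end{corollary}
\begin{proof}
Append the $n$ letters one by one. By Lemma~\ref{call}, a call lowers the least mark by at most $D+1$.
Hence all marks stay in $[-(D+1)n,6n]$, and each letter costs $O(n)$ steps. Now apply
Lemma~\ref{newman}.
\end{proof}

\section{A complete one-way function based on three rules}

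\begin{theorem}\label{three}
There are explicit strings $v$ and $w$ such that the system \eqref{rules} is convergent, its
derivations have at most quadratic length, and the function
$$f(x)=\nf(wx),\qquad x\in\{a,t\}^*,$$
is strongly one-way if and only if one-way functions exist.
\end{theorem}

The idea is as follows. The lower marks hold a configuration of a Turing machine, and every input
letter $t$ advances it by half a step. The runs of input letters $a$ form a queue of gaps above
the configuration. A single gap between the two parts absorbs the queue and passes its parities
to the machine, which uses them as coins and applies $g$ to longer and longer random strings.

\begin{proof}
By Corollary~\ref{conv}, for any table $f$ is computable in polynomial time, which gives the
``only if'' part. We choose the table and $w$ so that inverting the function $g$ of
Proposition~\ref{levin} reduces to inverting $f$.

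\medskip\noindent\emph{The machine.}
A \emph{stream} is a sequence $\sigma_0\sigma_1\dots$ over $\{\bl,0,1\}$ that begins with three
blanks $\bl$ and has no two adjacent bits. Our machine $M$ has one tape with cells
$0,1,2,\dots$. Cell $0$ holds a special symbol $\#$ and is never visited. The other cells are
initially blank, and the head starts at cell $1$. Some states of $M$ are \emph{listening} states.
If step number $i\ge1$ is made from such a state at cell $c$, then the head does not move, and the
transition may depend on $\sigma_{c+i}$. The sum of the head position and the number of steps made never
decreases, and a listening step increases it by one. So $M$ hears the stream from left to right,
possibly skipping symbols, and consecutive listening steps hear consecutive symbols.

In a \emph{trial}, $M$ listens until it has heard three bits $\beta,\beta',\beta''$. If
$\beta\oplus\beta'\ne\beta'\oplus\beta''$, the trial yields the bit $\beta\oplus\beta'$; otherwise
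it yields nothing. The machine works in stages $k=1,2,\dots$. In stage $k$ it collects a string
$b^k$ of $k$ bits by trials, computes $g(b^k)$, stores it as the $k$th \emph{record}, closes the
record with a reserved symbol, and erases its other work. Closed records never change. We arrange
that stage $k$ has polynomially many steps outside trials, and that the configuration at its end is
computable in polynomial time from $g(b^1),\dots,g(b^k)$ alone.

The \emph{content} of a cell is its symbol, together with the state if the head is there. Every
nonblank symbol written by $M$ also carries the parity of its cell. Then adjacent cells have equal
contents only if both are blank.

Let $\gamma_i(c)$ be the content of cell $c$ after $i$ steps. For $\tau,\xi\ge0$ of equal parity, put
$$s_\tau(\xi)=\begin{cases}
\big(\gamma_i(c),\ \sigma_{(\xi+\tau)/2}\big)&\text{if }\tau=2i,\ \xi=2c>0,\\
\big((\gamma_i(c),\gamma_i(c+1)),\ \sigma_{(\xi+\tau)/2}\big)&\text{if }\tau=2i+1,\ \xi=2c+1,\\
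(\#,\bl)&\text{if }\xi=0.
\end{cases}$$
In the first component we identify a pair of blank contents with $\bl$. These values lie in a finite
set $\Sigma$ that does not depend on the stream; let $\square=(\bl,\bl)$. We call $s_\tau$
\emph{row} $\tau$. There is a map $\delta:\Sigma^2\to\Sigma$, also independent of the stream, with
$$s_{\tau+1}(\xi)=\delta\big(s_\tau(\xi-1),s_\tau(\xi+1)\big)\qquad(\xi\ge1).$$
Indeed, $\delta$ copies the stream symbol from its right argument. In the first component, it joins
two contents into a pair, or it applies one step of $M$ to the middle cell of two overlapping
pairs; the copied stream symbol is the one heard in that step. Two blanks give a blank in both
cases. Neighbours in a row are equal only if both are $\square$, and the first component of
$s_\tau(\xi)$ is blank for $\xi>\tau+2$.

\medskip\noindent\emph{The table.}
Number the elements of $\Sigma$ from $0$, starting with $\square$, and give the $i$th one the label
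$\lambda=2^{i+1}-2$. Then $\lambda(\square)=0$, and for $s\ne s'$ the difference
$\lambda(s')-\lambda(s)$ determines both $s$ and $s'$. Let $U=2^{|\Sigma|+1}$. It is a multiple of $8$
and exceeds all labels. For even $F\in[14U,29U)$, put
$$r(F)=\Big\lfloor\frac{F-10U}{4U}\Big\rfloor\in\{1,2,3,4\},\qquad
\beta(F)=\begin{cases}\bl&\text{if }F<20U,\\ (F/2)\bmod2&\text{otherwise.}\end{cases}$$
If $\beta(F)$ is a bit, then $r(F)\ge2$. The set $\D$ consists of the even numbers $d$ listed below.
$$\begin{array}{l|l|l}
\text{kind of gap}&d&W_d\\\hline
\text{bottom}&6U\le d<7U&\{0\}\\
\text{bottom}&8U\le d<9U&\{0,\ 6U+\lambda(\#,\bl)\}\\
\text{cell}&4U+\lambda(s')-\lambda(s)&\{2U-\lambda(s)+\lambda(\delta(s,s'))\}\\
\text{front}&14U\le d<29U&\{2U+\lambda(\bl,\beta(d))\}\cup\{(4i-2)U:2\le i\le r(d)\}\\
\text{queue}&d=3U\text{ or }10U\le d<13U&\{d-8\}
\end{array}$$
In the third line, either $s\ne s'$ or $s=s'=\square$. These cell gaps are distinct and lie strictly
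between $3U$ and $5U$, so no $d$ is listed twice and $\min\D=3U$. Finally, let
$$D=31U-14,\qquad P=\{3Ui-8:1\le i\le7\}.$$
The conditions of Section~\ref{sec-system} hold because $0\le\lambda<U$ and $U\ge8$. This defines $v$.

\medskip\noindent\emph{The simulation.}
Consider an infinite input $a^{j_1}t\,a^{j_2}t\cdots$ with arbitrary $j_i\ge0$. Its $i$th
\emph{group} is the sequence consisting of the \emph{long} entry $10U+(2j_i\bmod3U)$ followed by
$\lfloor2j_i/(3U)\rfloor+7$ entries $3U$. Let $e_1,e_2,\dots$ be the concatenation of the groups, and
let $E_\tau$ be the number of entries in the first $\tau$ groups. Define
\begin{align*}
F_0&=16U,& F_{\tau+1}&=F_\tau-(4r(F_\tau)-2)U+e_{\tau+1}-8,\\
X_0&=4,& X_{\tau+1}&=X_\tau+2r(F_\tau)-1.
\end{align*}
We always have $F-(4r(F)-2)U\in[12U,16U)$. Hence $F_{\tau+1}$ lies in $[21U,29U)$ if $e_{\tau+1}$ is
long, and in $[14U,19U)$ otherwise.

Let the stream consist of three blanks followed by the strings
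$\beta(F_\tau)\,\bl^{r(F_\tau)-1}$ for $\tau=0,1,\dots$, and run $M$ on it. The string for $F_\tau$
starts at position $(X_\tau+\tau)/2+1$, and it is preceded by a blank. Since $X_\tau\ge\tau+4$, we get
$s_\tau(X_\tau)=\square$.

Let $B_\tau$ be the set consisting of
\begin{itemize}
\item the point $0$;
\item the points $6U+2U\xi+\lambda(s_\tau(\xi))$ for $0\le\xi\le X_\tau$, $\xi\equiv\tau\pmod2$;
\item the points that follow $6U+2UX_\tau$ at successive distances
$F_\tau,e_{\tau+1},\dots,e_{E_\tau}$.
\end{itemize}
Put $H_\tau=\max B_\tau+10U$. The set $B_0$ does not depend on the input. We define $w$ as the string
in $\{a,o\}^*$ that begins with the factors $o,a$, ends with $a$, and whose marks, measured from the
least one, are $B_0\cup\{H_0\}$.

\begin{lemma}\label{sim}
The string $\nf(w\,a^{j_1}t\cdots a^{j_\tau}t)$ has debris $v_1^\tau$, and its stack begins with the
factors $o,a$. Measured from its least mark, its height is $H_\tau$ and its even marks are
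$B_\tau\cup\{H_\tau\}$. Its odd marks are $H_\tau-D-7$, $H_\tau-5$ and $H_\tau-3$ if $\tau\ge1$, and
there are none if $\tau=0$.
\end{lemma}
\begin{proof}
This holds for $\tau=0$. Assume it for $\tau$, and let $j=j_{\tau+1}$. After $a^j$ is appended, all
even numbers from $H_\tau$ to $m=H_\tau+2j$ are marks, and $t$ makes a call at $m$. The chain visits only
even marks. It first makes $\lfloor2j/(3U)\rfloor$ hops of length $3U=\min\D$. The nearest even mark at
least $3U$ below is then $\max B_\tau$, at distance $10U+(2j\bmod3U)\in\D$. All distances between
consecutive points of $B_\tau$ are in $\D$, so the chain visits all these points and ends at $0$.

Apply Lemma~\ref{call}. Its part (3) gives the claims about the debris and the beginning of the stack.
The least mark drops by $D$, so we add $D$ to all new marks. Then a gap $d$ of the chain with lower end
$q$ contributes $q+W_d$.
\begin{itemize}
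\item The bottom gap contributes $0$ and, if $\tau$ is odd, the point for $\xi=0$ in row $\tau+1$.
\item The cell gap between positions $\xi-1$ and $\xi+1$ contributes
$6U+2U\xi+\lambda(s_{\tau+1}(\xi))$.
\item The front gap $F_\tau$ contributes the points for $\xi=X_\tau+1,X_\tau+3,\dots,X_{\tau+1}$.
Their labels are correct, since at these positions row $\tau+1$ reads
$(\bl,\beta(F_\tau)),\square,\dots,\square$.
\item The remaining gaps are $e_{\tau+1},\dots,e_{E_{\tau+1}-7}$. Each contributes its upper end minus
$8$. The first of these points lies $F_{\tau+1}$ above the point for $X_{\tau+1}$. The others follow at
distances $e_{\tau+2},\dots,e_{E_{\tau+1}-7}$, and the last one is $m-8$.
\end{itemize}
It remains to add $\Pi(m)+D$. The points $m+P$ supply the last seven gaps $3U$ and complete
$B_{\tau+1}$, whose maximum is $m+21U-8$. The other four points are $m-1$, $m+D+1$, $m+D+3$ and
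$m+D+6=H_{\tau+1}$, as required.
\end{proof}

Every finite input has the form $x=a^{j_1}t\cdots a^{j_\tau}t\,a^j$, and $f(x)$ is the string described
in Lemma~\ref{sim} followed by $a^j$. The even marks below the first gap of length at least $14U$
determine row $\tau$ up to position $X_\tau$. Consequently,
\begin{equation}\label{read}
\text{for every $x$, the string $f(x)$ determines the tape of $M$ after $\lfloor\tau/2\rfloor$ steps.}
\end{equation}

\medskip\noindent\emph{The coins.}
Now let the infinite input be uniformly random. The $j_i$ are independent, with
$\Pr[j_i=j]=2^{-j-1}$, so each is odd with probability $1/3$. The $i$th long entry has index
$\tau_i=E_{i-1}+1$. The $i$th bit of the stream is $\beta_i=\beta(F_{\tau_i})$, and it stands at position
$\nu_i=(X_{\tau_i}+\tau_i)/2+1$. Modulo $4$ we have $F_\tau\equiv e_1+\dots+e_\tau$, the $i$th long entry
is congruent to $2j_i$, and the other entries vanish. Therefore
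$$\beta_i=(j_1+\dots+j_i)\bmod2 .$$
Also, since $1\le r\le4$ and group $i$ has at most $j_i+8$ entries,
$$i\le\tau_i\le\nu_i,\qquad \nu_1=4,\qquad \nu_{i+1}-\nu_i\le4(j_i+8).$$

The stream up to position $\nu_i$ is determined by $j_1,\dots,j_i$. So is the event that a given trial
begins with $\beta_i$, together with the outcomes of all earlier trials. The outcome of this trial then
depends only on the parities of $j_{i+1}$ and $j_{i+2}$. Thus, whatever happened earlier, each trial
yields $0$ with probability $2/9$ and $1$ with probability $2/9$. It follows that $b^1,b^2,\dots$ are
uniform and independent.

Let $\beta_I$ be the last bit heard in stage $k$. Then $I$ is an almost surely finite stopping time for
$(j_i)$, and $b^1,\dots,b^k$ are determined by $j_1,\dots,j_I$. Hence $j_{I+1},j_{I+2},\dots$ have their
original joint distribution and are independent of $b^1,\dots,b^k$.

\medskip\noindent\emph{The reduction.}
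Choose an integer $C$ such that, for $k\ge2$, the first $k$ stages take at most $k^C$ steps whenever each
bit needs at most $k$ trials and each trial at most $12(k+8)$ steps. Let $n$ be large, let
$k=\lfloor n^{1/(C+2)}\rfloor$, and let $x=a^{j_1}t\cdots a^{j_\tau}t\,a^j$ consist of the first $n$
input letters. Let $G$ be the event that $j_i\le k$ for all $i\le2n$ and that each bit of
$b^1,\dots,b^k$ needs at most $k$ trials. It fails with probability at most $2n2^{-k}+k^2(5/9)^k$, which
is negligible in $n$.

Suppose that $G$ holds. Within $i$ steps $M$ hears no position beyond $2i+1$. So a trial that begins by
step $k^C$ involves only bits with indices below $n$, and lasts at most $12(k+8)$ steps. Hence stage $k$
ends at some step $T\le k^C$. On the other hand, $\tau\ge n/(k+1)-1\ge4k^C+2$, and so
\begin{equation}\label{early}
I\le\tau_I\le\nu_I\le2T+1\le\tau/2 .
\end{equation}
We claim that $f(x)$ can then be computed in polynomial time from
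$$g(b^1),\dots,g(b^k),\qquad J=(j_{I+1},\dots,j_{I+n}),\qquad
\alpha=(\tau,j,T,I,j_I,\tau_I,\nu_I,F_{\tau_I})\in\{0,\dots,n\}^8 .$$
Indeed, $\alpha$ and $J$ give $E_\tau$ and the entries $e_i$ for $\tau_I\le i\le E_\tau$. They also give
$X_{\tau_I}$. The recurrences then give $F_i$ and $X_i$ for $\tau_I\le i\le\tau$, and with them the stream
from position $\nu_I$ to position $(X_\tau+\tau)/2\ge\tau+2$. The records give the configuration of $M$
after $T$ steps. We can continue the run up to step $\lfloor\tau/2\rfloor$, because it hears only positions
between $\nu_I$ and $\tau+1$. Row $\tau$ involves no stream position below $\tau/2$, so by \eqref{early}
we know it up to position $X_\tau$. Thus we know $B_\tau$, and Lemma~\ref{sim} gives $f(x)$.

Let an algorithm $\A$ invert $f$ with probability $\epsilon(n)$. We construct an algorithm $\B$ that
receives $1^k$ and $y=g(b)$ for a uniform $b\in\{0,1\}^k$.
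\begin{enumerate}
\item It guesses $n$ with $\lfloor n^{1/(C+2)}\rfloor=k$ and $\alpha\in\{0,\dots,n\}^8$ uniformly.
\item It samples $b^1,\dots,b^{k-1}$ and $J$, giving up if an entry of $J$ exceeds $k$.
\item It runs the computation above with $y$ in place of $g(b^k)$, giving up if the data are inconsistent,
and applies $\A$ to $1^n$ and the result. Let $x'$ be the answer, with $\tau'$ letters $t$.
\item It runs $M$ for $\lfloor\tau'/2\rfloor$ steps on the stream of $x'tt\cdots$ and outputs the string
collected in stage $k$.
\end{enumerate}
The tuple $(b^1,\dots,b^{k-1},b,J)$ has the same distribution as $(b^1,\dots,b^k,J)$ for a random input,
so we may identify the two. Suppose that $G$ holds, that the guesses are right, and that $\A$ succeeds.
Then $f(x')=f(x)$. By \eqref{read}, the run on $x'$ also has a closed $k$th record equal to $y$, and hence
the output of $\B$ is a preimage of $y$ under $g$. Thus $\B$ succeeds with probability at least
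$$\frac{\epsilon(n)-\Pr[\neg G]}{(k+1)^{C+2}\,(n+1)^8}.$$
If $\epsilon$ is not negligible, this is at least inverse polynomial in $k$ for infinitely many $k$, so
$g$ is not strongly one-way. Proposition~\ref{levin} completes the proof.
\end{proof}

\section{A complete one-way function based on two rules}

The rule $azt\to(az)^7$ serves only to dispose of misses. In a suitable binary code, the cancellation rule
can do this as well. Define a morphism $\varphi$ by
$$\varphi(a)=1\,0^{13},\qquad\varphi(t)=01,\qquad\varphi(z)=000,$$
and keep only the images of the first and the third rule:
\begin{equation}\label{tworules}
1\,0^{19}\to\varepsilon,\qquad 1\,0^{14}\,1\to\varphi(v).
\end{equation}
These rules overlap, so the order of rewriting now has to be specified.

\begin{theorem}\label{two}
Let $v$ and $w$ be as in Theorem~\ref{three}. For $x\in\{a,t\}^n$, the leftmost derivation from
$\varphi(wx)$ in the system \eqref{tworules} has $O(n^2)$ steps. Its result, as a function of $x$, is
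strongly one-way if and only if one-way functions exist.
\end{theorem}
\begin{proof}
Give the letters $1$ and $0$ the heights $19$ and $-1$, so that $\varphi$ multiplies heights by $3$. For an
irreducible string $y$ of \eqref{rules} with stack $y_1$ and debris of height $-c\le0$, put
$\psi(y)=0^{3c}\varphi(y_1)$. In $\psi(y)$ each $1$ is followed by exactly $13$ or $16$ zeros, so
$\psi(y)$ is irreducible.

Consider the leftmost derivation from $wx$ in \eqref{rules}. Every $t$ of $x$ is a call by
Lemma~\ref{sim}. By Lemma~\ref{call}(2), the derivation therefore splits into $O(n^2)$ moves of four kinds:
appending $a$, appending $z$, starting a call, and appending a whole block of misses. We check that
\eqref{tworules} reproduces each move on $\psi(y)$ in $O(1)$ steps. For the first three kinds this is
immediate, because the rules \eqref{tworules} are the images of the rules used.

Let $V$ be a block of misses, appended to $y$ at height $m$. Its height is $-e$ for some $e>0$, and its
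letters $t$ after the first come at heights above $m$. Its effect on the stack and on the height of the
debris is that of $z^e$.

Now append $\varphi(V)$ to $\psi(y)$. The stack of $y$ is empty or ends with $o$. So the first $1$ of
$\varphi(V)$ is preceded either by zeros only or by $1\,0^{17}$, and it completes no left-hand side. It is
appended at height $3m-1$ and is not cancelled before the last descent of the block. Each later $1$ of
$\varphi(V)$ is also appended at a height congruent to $-1$ modulo $3$, and the nearest surviving $1$ to its
left comes from $\varphi(V)$. The number of zeros between the two is thus congruent to $19$ modulo $3$, and
is not $14$. So only the cancellation rule applies. The last descent cancels all remaining $1$'s of
$\varphi(V)$, and the total effect is that of $0^{3e}=\varphi(z^e)$.

Hence the derivation from $\varphi(wx)$ ends at $\psi(f(x))$. The debris $v_1^\tau$ of $f(x)$ has height
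$-D\tau$, so $f(x)$ and $\psi(f(x))$ are computable from each other in polynomial time. It remains to apply
Theorem~\ref{three}.
\end{proof}

\section{One-way functions and systems with one rule}\label{sec-one}

\begin{theorem}\label{one}
Let $f$ be the normal form function of a system with one rule, for any alphabet, start string $w$ and
polynomial $p$. For every $c$, some deterministic polynomial-time algorithm inverts $f$ on all but a
fraction $n^{-c}$ of the inputs of length $n$. In particular, $f$ is not weakly one-way.
\end{theorem}
\begin{proof}
Let the rule be $u\to v$, let the input letters be $0$ and $1$, and let $y=f(x)$. If the derivation from
$wx$ is too long, then $y$ is its own preimage, and we test this first. So assume that $y=\nf(wx)$ is
reached within $p(n)$ steps. In particular, $N=|u|\ge1$.

Call a binary string $Z$ a \emph{barrier} if it does not contain $u$, begins with $N$ copies of a letter
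other than the last letter of $u$, and ends with $N$ copies of a letter other than the first letter of $u$.
In any string, an occurrence of $u$ is disjoint from an occurrence of $Z$: it cannot lie inside $Z$, end
among its first $N$ letters, or begin among its last $N$ letters.

A barrier clearly exists if $u$ contains a letter other than $0$ and $1$. Otherwise we may assume that $u$
begins with $0$. If $u$ ends with $0$, take $Z=1^N$. If $u$ ends with $1$ and contains $10$, take
$Z=0^N1^N$. If $u=0^i1^j$ with $i,j\ge2$, take $Z=0^N\,1\,0\,1^N$. Only $u=0^i1$ and $u=01^j$ remain.

\smallskip\noindent\emph{There is a barrier $Z$.}
For a suitable $L=O(\log n)$, all but a fraction $n^{-c}$ of the inputs contain $Z$ in every window of
length $L$. Such an input can be written as $x_1\cdots x_r$, where $|x_i|\le L$ and all pieces but the last
end with $Z$. For any string of this form,
$$\nf(wx_1\cdots x_r)=\nf(wx_1)\,\nf(x_2)\cdots\nf(x_r),$$
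and the numbers of steps add up. There are polynomially many possible pieces, and we run each of them, with
and without $w$ in front, for up to $p(n)$ steps. A preimage of length $n$ is then found by dynamic
programming over the number of input letters used, the number of letters of $y$ matched, and the number of
steps made.

\smallskip\noindent\emph{The left-hand side is $0^i1$.}
Write the current irreducible string as $y'0^e$, where $y'$ does not end with $0$. No later step touches
$y'$, since all letters of $u$ except the last are zeros. Thus the input is processed by a transducer with
state $e\le|w|+n+|v|p(n)$. On an input letter $b$, it computes $\nf(0^eb)=y''0^{e'}$ with $y''$ not ending
with $0$, outputs $y''$, and moves to $e'$. Its initial output and state come from $\nf(w)$, and at the end
it outputs the remaining zeros. The same dynamic programming, with $e$ as a fourth parameter, finds a
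preimage.

\smallskip\noindent\emph{The left-hand side is $01^j$.}
The system is non-overlapping, so by Lemma~\ref{newman} neither the result nor the number of steps depends
on the order of rewriting. Reverse all strings and exchange $0$ and $1$. This gives the previous case,
except that the transducer reads the fixed string after the input.
\end{proof}

\section{Discussion and further work}

Theorem~\ref{three} gives a monoid with three generators and three relations in which normal forms are easy
to compute, while recovering a random $x\in\{a,t\}^*$, or any equivalent of it, from the element $wx$ is hard
exactly when one-way functions exist. By Theorem~\ref{one}, the least number of rules for a complete function in
the sense of Definition~\ref{nff} is two or three, unless there are no one-way functions.

The statement one would like best is that two rules suffice on uncoded inputs, and we have not proved it.
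Our argument depends on the letter $z$, which the input cannot supply. Without the code $\varphi$, a random
binary input of \eqref{tworules} contains every short irreducible string, including corrupted copies of the
machine, and Lemma~\ref{sim} has no analogue. One would apparently need a computation that organizes itself
from such noise. The same technique might remove the start string. For coded inputs the open case is a
single rule, because a code can avoid the barriers used in Theorem~\ref{one}.

Finally, few rules do not mean short rules. The string $v$ contains a universal machine and is enormous.
So the challenge posed in \cite{KN08}, to find a complete cryptographic problem as convenient as SAT,
is still open.

\begin{thebibliography}{CGS84}
\bibitem[BO93]{BO93} R.~V. Book and F.~Otto. \emph{String-Rewriting Systems}. Springer, 1993.

\bibitem[CGS84]{CGS84} K.~Culik II, J.~Gruska, and A.~Salomaa. Systolic trellis automata I.
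\emph{International Journal of Computer Mathematics}, 15:195--212, 1984.

\bibitem[Gol01]{Gol01} O.~Goldreich. \emph{Foundations of Cryptography: Basic Tools}.
Cambridge University Press, 2001.

\bibitem[Kfo26]{Kfo26} A.~Kfoury. String rewriting systems: brief introduction and sample of open
problems. arXiv:2608.19397, 2026.

\bibitem[KN08]{KN08} A.~Kojevnikov and S.~I. Nikolenko. New combinatorial complete one-way functions.
In \emph{Proc. STACS 2008}, pages 457--466. arXiv:0802.2863.

\bibitem[Lev87]{Lev87} L.~A. Levin. One-way functions and pseudorandom generators.
\emph{Combinatorica}, 7(4):357--363, 1987.

\bibitem[Lev03]{Lev03} L.~A. Levin. The tale of one-way functions.
\emph{Problems of Information Transmission}, 39(1):92--103, 2003.

\bibitem[LP20]{LP20} Y.~Liu and R.~Pass. On one-way functions and Kolmogorov complexity.
In \emph{Proc. FOCS 2020}, pages 1243--1254.

\bibitem[MS05]{MS05} Yu.~Matiyasevich and G.~S\'enizergues. Decision problems for semi-Thue systems with
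a few rules. \emph{Theoretical Computer Science}, 330(1):145--169, 2005.

\bibitem[Nea15]{Nea15} T.~Neary. Undecidability in binary tag systems and the Post correspondence problem
for five pairs of words. In \emph{Proc. STACS 2015}, pages 649--661.

\bibitem[New42]{New42} M.~H.~A. Newman. On theories with a combinatorial definition of ``equivalence''.
\emph{Annals of Mathematics}, 43(2):223--243, 1942.

\bibitem[NT13]{NT13} S.~I. Nikolenko and D.~S. Tugaryov. A complete one-way function based on a free finite
rank $\mathbb Z\times\mathbb Z$-module. \emph{Journal of Mathematical Sciences}, 192(3):307--315, 2013.

\bibitem[vN51]{vN51} J.~von Neumann. Various techniques used in connection with random digits.
\emph{National Bureau of Standards Applied Mathematics Series}, 12:36--38, 1951.
\end{thebibliography}

\end{document}
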